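\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{clm}{Claim}[theorem]

\newcommand{\cl}{\mathsf{cl}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\sv}{\mathsf{sv}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oN}{\overline{N}}
\newcommand{\ISS}{\textsc{Independent Stable Set}}

\title{Tight Oracle Bounds for Stable Sets with Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an $n$-vertex graph and an independence oracle for a matroid on its vertices, \ISS{} asks for $k$ pairwise nonadjacent vertices that are independent in the matroid. Fomin, Golovach, Korhonen, and Saurabh proved that $f(k)\cdot n^{o(k)}$ oracle calls do not suffice, even on bipartite, chordal, claw-free, or AT-free graphs. For every fixed $k\geq 6$, we determine the exact exponent of the query complexity, on general graphs and on each of these four classes.
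\begin{itemize}
\item On general graphs, the query complexity is $n^{k-1-o(1)}$. It is also $o(n^{k-1})$.
\item On bipartite graphs, it is $\Theta(n^{(k-1)/2})$ for odd $k$ and $\Theta(n^{k/2-1+2/k})$ for even $k$.
\item On claw-free graphs and on AT-free graphs, it is $\Theta(n^{\lfloor k/2\rfloor})$.
\item On chordal graphs, it is $\Theta(n^{\lfloor k/3\rfloor})$.
\end{itemize}
The upper bounds are deterministic. The lower bounds are unconditional and apply to randomized algorithms.
\end{abstract}

\section{Introduction}\label{sec:intro}
A \emph{framework} $(G,\cM)$ consists of a graph $G$ and a matroid $\cM$ with ground set $V(G)$. A vertex set is \emph{stable} if it induces no edge; the word \emph{independent} always refers to $\cM$. Fomin, Golovach, Korhonen, and Saurabh~\cite{FGKS} introduced the following common generalization of \textsc{Stable Set}, \textsc{Rainbow Matching}, and related problems.

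\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\ISS\\[2pt]
\begin{tabular}{@{}ll}
\emph{Input:} & A graph $G$, an independence oracle for a matroid on $V(G)$, an integer $k$.\\
\emph{Task:} & Decide whether some set of $k$ vertices is both stable and independent.
\end{tabular}
\end{minipage}}
\end{center}

Theorem~1 of~\cite{FGKS} rules out algorithms with $f(k)\cdot n^{o(k)}$ oracle calls, even on bipartite, chordal, claw-free, and AT-free graphs, where \textsc{Stable Set} itself is easy. For fixed $k$, its proof yields the lower bound $\Omega(n^{\lfloor k/2\rfloor})$ on claw-free and AT-free graphs, and $\Omega(n^{\lfloor k/3\rfloor})$ on bipartite and chordal graphs. To our knowledge, these are the best previous lower bounds, while exhaustive search takes $\Oh(n^k)$ queries.

The proof hides a solution in a paving matroid. This method goes back to the lower bounds for matroid matching by Lov\'asz~\cite{Lovasz} and by Jensen and Korte~\cite{JK}. Doron-Arad, Kulik, and Shachnai~\cite{DKS} used it against randomized algorithms, and Banik et al.~\cite{Banik} carried the construction of~\cite{FGKS} over to cut problems.

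We find the correct exponent in all five settings.

\begin{theorem}\label{thm:main}
For fixed $k$, the deterministic and the randomized query complexity of \ISS{} are as follows.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Graphs & Range of $k$ & Query complexity\\
\hline
all & $k\geq3$ & at least $n^{k-1}e^{-\Oh(\sqrt{\log n})}$, and $o(n^{k-1})$\\
bipartite & odd $k\geq3$ & $\Theta(n^{(k-1)/2})$\\
bipartite & even $k\geq2$ & $\Theta(n^{k/2-1+2/k})$\\
AT-free & $k\geq6$ & $\Theta(n^{\lfloor k/2\rfloor})$\\
claw-free & $k\geq6$ & $\Theta(n^{\lfloor k/2\rfloor})$\\
chordal & $k\geq6$ & $\Theta(n^{\lfloor k/3\rfloor})$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

Theorem~\ref{thm:main} is the combination of the following results.
\begin{itemize}
\item Theorem~\ref{thm:lower} gives the lower bounds. On general graphs, it raises the exponent from about $k/2$ to $k-1$ using graphs of Gowers and Janzer~\cite{GJ}. On bipartite graphs, it raises the exponent from about $k/3$ to about $k/2$ using Reed--Solomon codes. For the other three classes, the hard graphs are those of~\cite{FGKS}.
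\item Theorems~\ref{thm:general} and~\ref{thm:bip} give the upper bounds on general and bipartite graphs. They rest on counting how often an oracle answer can reveal a new dependency.
\item Theorems~\ref{thm:at}, \ref{thm:claw}, and~\ref{thm:chordal} give the remaining upper bounds. After preprocessing, half of the vertices of a suitable solution (a third, on chordal graphs) determine the others up to boundedly many choices. The algorithms run in time $f(k)\cdot n^{k/2+\Oh(1)}$ on AT-free and claw-free graphs, and $f(k)\cdot n^{k/3+\Oh(1)}$ on chordal graphs. Thus the coefficient of $k$ is optimal for the running time as well.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
Throughout, $k\geq2$ is fixed, and asymptotic notation hides factors that depend only on $k$. A \emph{solution} is a stable independent set of size $k$. We write $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\setminus\{v\}$.

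\paragraph{Graphs.} We put $V=V(G)$, write $u\sim v$ for adjacency, and write $N[X]$ or $N[x,y]$ for closed neighborhoods. A graph is \emph{claw-free} if it has no induced $K_{1,3}$. An \emph{asteroidal triple} is a stable set of three vertices, any two of which are connected outside the closed neighborhood of the third; \emph{AT-free} graphs have none. A graph is \emph{chordal} if all its induced cycles are triangles. A chordal graph has a \emph{perfect elimination ordering}, in which the later neighbors of each vertex form a clique, and one can be found in linear time~\cite{RTL}.

\paragraph{Matroids.} We write $r$ for rank and $\cl$ for closure; see~\cite{Oxley}. Our algorithms begin by deleting the loops, at a cost of $n$ queries, and truncating $\cM$ to rank at most $k$. If $S$ is independent and $v\in S\cap\cl(Z)$, then some $z\in Z$ lies outside $\cl(S-v)$. We then say that $v$ can be \emph{exchanged} for $z$: the set $S-v+z$ is independent and has size $|S|$.

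Suppose that $V$ is linearly ordered. The \emph{weight} of a set is the sum of the positions of its vertices. The \emph{greedy base} $\gr(Z)$ consists of the vertices of $Z$ not spanned by earlier vertices of $Z$. It has at most $k$ elements and costs $|Z|$ queries. If $v\in\gr(Z)$ and $v\in Z'\subseteq Z$, then $v\in\gr(Z')$. Exchanging gives the following fact.
\begin{itemize}
\item[(G)] Let $S$ be a solution, $v\in S\cap Z$, and $Z\cap N[S-v]=\emptyset$. If $v\notin\gr(Z)$, then $S-v+z$ is a solution of smaller weight for some $z\in Z$.
\end{itemize}
The next lemma is a simple instance of the branching construction of representative sets by Huang and Ward~\cite{HW}.

\begin{lemma}\label{lem:robust}
Let $Z\subseteq V$ be partitioned into blocks. With $\Oh(n)$ queries, one can compute a set of size $\Oh(1)$ that contains $\gr(Z\setminus D)$ for every union $D$ of at most $k$ blocks.
\end{lemma}
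\begin{proof}
Build a search tree of depth at most $k$, starting with $D'=\emptyset$. At each node, output $\gr(Z\setminus D')$ and branch by adding to $D'$ one of the at most $k$ blocks meeting this base. Given $D$, descend while keeping $D'\subseteq D$ until $\gr(Z\setminus D')$ avoids $D$. This takes at most $k$ steps, and then $\gr(Z\setminus D')=\gr(Z\setminus D)$.
\end{proof}

\paragraph{Query Complexity.} We count oracle calls in the worst case over frameworks with at most $n$ vertices; the graph is given for free. Randomized algorithms may err with probability $1/3$.

During a run of one of our algorithms, a statement is \emph{known} if it holds in all loopless matroids of rank at most $k$ on $V$ that agree with the answers received so far. To \emph{inspect} a set is to query all its subsets. We group some of the queries into \emph{rounds}. A round \emph{discovers} $(I,v)$ if it inspects $I+v$, the set $I$ is independent, and $v\in\cl(I)$ holds but was not known before the round. To \emph{test} $(I,v)$, for independent $I$, is to decide whether $v\in\cl(I)$. If the answer is known, the test is free; otherwise we spend a round inspecting $I+v$.

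\begin{lemma}\label{lem:discover}
Let $0\leq d<k$.
\begin{itemize}
\item[(i)] Only $\Oh(n^d)$ rounds discover a pair $(I,v)$ with $|I|\leq d$.
\item[(ii)] Let $d\geq1$ and suppose that all sets of size less than $d$ have been queried. Let $\mathcal J$ be a family of at most $\mu$ independent $d$-sets, which may grow during the run. With $\Oh(1)$ extra queries per round, one can ensure that only $\Oh(n^{d-1}+\mu+n\mu^{1-1/d})$ rounds discover a pair $(I,v)$ with $I\in\mathcal J$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Since $v$ is not a loop, after such a round it is known that $\cl(I)=\cl(I-u+v)$ for some $u\in I$. This was not known before, as it implies $v\in\cl(I)$. So the equivalence relation ``known to have the same closure'' on sets of size at most $d$ loses a class.

(ii) For each $I\in\mathcal J$, keep an initially empty list $K(I)$ of vertices known to lie in $\cl(I)$. We maintain that all subsets of a list of size less than $d$ are independent, and that no $d$-set lies in two lists.

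Let a round discover $(I,v)$ with $I\in\mathcal J$. Then $v\notin K(I)$, and all subsets of $K(I)+v$ of size less than $d$ are independent, because otherwise $v\in\cl(I)$ would have been known. We append $v$ to $K(I)$, unless some $d$-set $J$ with $v\in J\subseteq K(I)+v$ lies in another list $K(I')$. In that case we inspect $J$ instead.

If $J$ is independent, we learn that $\cl(I)=\cl(I')$. This is new since $v\in K(I')$, so it happens at most $\mu$ times. If $J$ is dependent, the round discovers $(J-v,v)$, which happens $\Oh(n^{d-1})$ times by~(i). Finally, as in the K\H{o}v\'ari--S\'os--Tur\'an argument, $\sum_I\binom{|K(I)|}{d}\leq\binom nd$. By H\"older's inequality, $\sum_I|K(I)|=\Oh(\mu+n\mu^{1-1/d})$.
\end{proof}

\section{Unconditional lower bounds}\label{sec:lower}
We use the following extension of the construction of Ruzsa and Szemer\'edi.

\begin{proposition}[{\cite[Theorem 1.2]{GJ}}]\label{prop:GJ}
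For fixed $1\leq r<s$, there are $n$-vertex graphs with $n^re^{-\Oh(\sqrt{\log n})}$ copies of $K_s$ in which every $K_r$ lies in at most one $K_s$.
\end{proposition}

\begin{theorem}\label{thm:lower}
All lower bounds in Theorem~\ref{thm:main} hold for randomized algorithms.
\end{theorem}
\begin{proof}
We derive them from one claim.

\begin{clm}\label{cl:hide}
Let $2\leq t\leq k$ and $B\subseteq V$, and let $\cM_0$ be a matroid of rank $k-t$ on $V\setminus B$. Let $\cH$ be a family of subsets of $B$ of size at least $t$, any two of which share at most $t-2$ vertices. Suppose that a $t$-set $Y\subseteq B$ forms a stable set with some base of $\cM_0$ if and only if $Y$ lies in a member of $\cH$. Then a randomized algorithm needs at least $\frac1{3t}\sum_{H\in\cH}|H|$ queries on $G$.
\end{clm}
\begin{proof}[Proof of Claim~\ref{cl:hide}]
Declare a subset of $B$ independent if it has size less than $t$, or has size $t$ and lies in no member of $\cH$. This is a matroid. Indeed, let $X,Y$ be independent with $|X|=t-1$ and $|Y|=t$. If $X$ lies in no member, any vertex of $Y\setminus X$ extends it. Otherwise $X$ lies in a unique member $H$, and any vertex of the nonempty set $Y\setminus H$ extends it.

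Let $\cM$ be the direct sum of this matroid and $\cM_0$. For $v\in H\in\cH$, define $\cM_{H,v}$ in the same way with $H$ replaced by $H-v$. A solution must consist of a base of $\cM_0$ and an independent $t$-subset of $B$. Hence $\cM$ has no solution, whereas each $t$-set $Y$ with $v\in Y\subseteq H$ extends to a solution for $\cM_{H,v}$.

A query separates $\cM$ from $\cM_{H,v}$ only if it meets $B$ in such a set $Y$, so it does so for at most $t$ pairs $(H,v)$. For each pair, a correct algorithm run on $\cM$ asks a separating query with probability at least $1/3$. Summing over the pairs proves the claim.
\end{proof}

\emph{General graphs.} Let $G$ be the complement of the graph of Proposition~\ref{prop:GJ} with $r=k-1$ and $s=k$. Apply the claim with $B=V$, $t=k$, and $\cH$ the family of stable $k$-sets.

\emph{Bipartite graphs.} Put $d=\lfloor k/2\rfloor$, $t=d+1$, and $a=k-t$. Take a prime $q>d$. For odd $k$, we have $a=d$ and choose $E\subseteq\mathbb F_q$ of size $d+1$. For even $k$, we have $a=d-1$ and put $E=\mathbb F_q$.

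One side of $G$ is $B=E\times\mathbb F_q^a$. The other side consists of disjoint copies $A_1,\dots,A_a$ of the set of polynomials over $\mathbb F_q$ of degree less than $d$. Join $f\in A_i$ to $(e,y_1,\dots,y_a)$ when $f(e)\neq y_i$. Let $\cM_0$ be the partition matroid allowing one vertex from each $A_i$. The vertices of $B$ with no neighbor in a base $\{f_1,\dots,f_a\}$ form the set
\[
\{(e,f_1(e),\dots,f_a(e))\colon e\in E\}.
\]
These $q^{ad}$ sets form $\cH$. Two of them share at most $d-1=t-2$ vertices, since distinct polynomials of degree less than $d$ agree in at most $d-1$ points. The graph has $\Theta(q^d)$ vertices, so we can take $q=\Theta(n^{1/d})$. The claim gives $\Omega(n^a|E|)$, which is $\Omega(n^{(k-1)/2})$ for odd $k$ and $\Omega(n^{k/2-1+2/k})$ for even $k$.

\emph{Claw-free and AT-free graphs.} Following~\cite{FGKS}, let $B$ induce $p=\lfloor k/2\rfloor$ disjoint copies of $K_{2q}$ minus a perfect matching, where $q=\Theta(n)$. Add $k-2p$ isolated vertices carrying the free matroid $\cM_0$. No component has a stable triple, so $G$ is claw-free and AT-free. Take $t=2p$, and let $\cH$ consist of the $q^p$ stable $t$-subsets of $B$.

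\emph{Chordal graphs.} Again following~\cite{FGKS}, take a clique $\{c_1,\dots,c_q\}$ and a stable set $\{a_1,b_1,\dots,a_q,b_q\}$, and join $c_j$ to $a_h$ and $b_h$ for all $h\neq j$. Let $G$ consist of $p=\lfloor k/3\rfloor$ copies of this chordal graph and $k-3p$ isolated vertices. Let $\cM_0$ be the partition matroid whose classes are the $p$ cliques and the individual isolated vertices. Take $t=2p$, and let $\cH$ consist of the $q^p$ unions of one pair $\{a_j,b_j\}$ from each copy.
\end{proof}

\section{\ISS{} on general and bipartite graphs}\label{sec:general}
In this section, only queries are counted. We need the triangle removal lemma.

\begin{proposition}[\cite{RS}]\label{prop:removal}
For every $\varepsilon>0$ there is an integer $m$ such that, in every $n$-vertex graph with at most $n^3/m$ triangles, some set of at most $\varepsilon n^2$ edges meets all triangles.
\end{proposition}

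\begin{theorem}\label{thm:general}
For $k\geq3$, \ISS{} can be solved with $o(n^{k-1})$ queries.
\end{theorem}
\begin{proof}
It suffices to treat $k=3$: in general, try each stable independent $(k-3)$-set $T$, contract it, and pass to $G-N[T]$. Note that $\Oh(n)$ queries decide whether a given family of pairs has an independent member. Indeed, being parallel is transitive, so we can discard the loops and query a spanning forest of the remaining pairs.

Fix $0<\varepsilon<1$ and take $m$ from Proposition~\ref{prop:removal}. Let $H$ be the complement of $G$. We delete from $H$ only edges and vertices that lie in no solution, and we stop if a solution appears. While some edge $xy$ lies in at least $2n/m$ triangles of $H$, do the following.
\begin{enumerate}
\item Query $\{x,y\}$ unless it is known to be dependent. If it is dependent, delete the edge and start the next iteration. By transitivity, at most $n$ queries have this outcome.
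\item Compute the \emph{line} $L=\cl(\{x,y\})\cap V(H)$. Look for an independent pair among the edges inside $L$ whose ends have a common neighbor in $H$ outside $L$. Such a pair yields a solution. If there is none, then $|L|\geq2n/m$ and no solution has two vertices in $L$. Delete all edges inside $L$.
\item Suppose that $P=L\cap L'$ has at least $n/m^2$ vertices for an earlier line $L'$. The two lines span different flats, since the edges inside $L'$ were deleted, so $r(P)=1$. Fix $p\in P$. A triangle meeting $P$ is a solution exactly when its other two vertices lie outside $P$ and are independent in $\cM/p$. Check this with $\Oh(n)$ queries, and delete $P$.
\end{enumerate}
Step~3 deletes vertices at most $m^2$ times. Among any $m$ consecutive lines, one causes such a deletion, as otherwise their union would have at least $2n-\binom m2n/m^2>n$ vertices. So the loop costs $\Oh(m^3n)$ queries.

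Now $H$ has at most $n^3/m$ triangles. Query a set of at most $\varepsilon n^2$ edges meeting all of them, and let $\mathcal J$ consist of the independent ones. Test $(I,v)$ for every triangle $I+v$ with $I\in\mathcal J$; the first negative answer gives a solution. By Lemma~\ref{lem:discover}(ii) with $d=2$, the total cost is $\Oh(m^3n+\sqrt\varepsilon\,n^2)$. Since $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\begin{theorem}\label{thm:bip}
On bipartite graphs, \ISS{} can be solved with $\Oh(n^{(k-1)/2})$ queries for odd $k\geq3$, and with $\Oh(n^{k/2-1+2/k})$ queries for even $k$.
\end{theorem}
\begin{proof}
Let $A,B$ be the sides, $d=\lfloor k/2\rfloor$, and $a=k-d-1$. For $X\subseteq A$, put $\oN(X)=B\setminus N[X]$ and $F(X)=\cl(X\cup\oN(X))$. Call $X$ \emph{full} if $r(F(X))=k$. A full set yields a solution because $X\cup\oN(X)$ is stable. Conversely, if $S$ is a solution, then $S\cap A$ is full. We run the algorithm a second time with the sides swapped, so it suffices to detect full sets of size at most $d$.

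Call $X$ \emph{graded} if it can be ordered $x_1,\dots,x_j$ so that $x_i\notin F(\{x_1,\dots,x_{i-1}\})$ for all $i$. Since $\oN(X)\subseteq\oN(\{x_1,\dots,x_{i-1}\})$, a graded set satisfies
\begin{equation}\label{eq:graded}
r(X\cup Y)=|X|+r(Y)\qquad\text{for all }Y\subseteq\oN(X).
\end{equation}
Every full set $X^*$ has a graded full subset. Indeed, a maximal graded $X\subseteq X^*$ satisfies $X^*\subseteq F(X)$ and $\oN(X^*)\subseteq\oN(X)$, so $F(X^*)\subseteq F(X)$.

\emph{Step 1.} Query all sets of size at most $a$, and compute $F(X)$ whenever $|X|<a$. This costs $\Oh(n^a)$ queries. It detects the full sets of size less than $a$ and identifies the graded sets of size $a$.

\emph{Step 2.} By~\eqref{eq:graded}, a graded $a$-set $X$ is full exactly when $r(\oN(X))=d+1$. For each such $X$, run the greedy algorithm on $\oN(X)$ by means of tests, stopping if it finds $d+1$ independent vertices. There are $\Oh(n^a)$ negative answers in total.

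If $k$ is odd, then $a=d$, the positive answers cost $\Oh(n^d)$ by Lemma~\ref{lem:discover}(i), and we are done. From now on, let $k=2d$ and $a=d-1$. Let $I_X$ consist of the first $d$ vertices chosen from $\oN(X)$, if there are that many. Apply Lemma~\ref{lem:discover}(i) to sets of size less than $d$, and Lemma~\ref{lem:discover}(ii) to the at most $n^{d-1}$ sets $I_X$. The step costs $\Oh(n^{d-1+1/d})$ queries.

\emph{Step 3.} If nothing was found, it is now known that no set of size less than $d$ is full. A full $d$-set is therefore graded. By~\eqref{eq:graded}, it gives a solution $X\cup Y+x$ in which $X$ is a graded $(d-1)$-set with $r(\oN(X))=d$, $x\in A\setminus X$, and $Y$ is a $d$-subset of $\oN(X+x)$.

Go through all triples $(X,x,Y)$ of this form. Unless $X\cup Y+x$ is known to be dependent, spend a round inspecting it and $I_X+x$. A round that finds no solution is of one of three kinds.
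\begin{itemize}
\item $Y$ is dependent. Its proper subsets were queried in Step~1, so they are independent, or we would have skipped the triple. The round discovers $(Y-y,y)$ for $y\in Y$. There are $\Oh(n^{d-1})$ such rounds.
\item $Y$ is independent and $x\in\cl(Y)=\cl(I_X)$. It was known that $Y\subseteq\cl(I_X)$, but not that $Y+x$ is dependent. So the round discovers $(I_X,x)$. There are $\Oh(n^{d-1+1/d})$ such rounds.
\item $Y+x$ is independent. By~\eqref{eq:graded}, so is $X\cup Y$. The unique circuit of $X\cup Y+x$ thus contains $x$ and some $x'\in X$. For $X'=X-x'+x$, the sets $X\cup Y$ and $X'\cup Y$ are independent, have size $k-1$, and have the same closure. As neither $X$ nor $X'$ is full, it is now known that $F(X)=F(X')$. This is new, since it puts the $k$-set $X\cup Y+x$ inside $F(X)$. So the relation ``known to have the same $F$'' on $(d-1)$-sets loses a class, which happens at most $n^{d-1}$ times.
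\end{itemize}
The total is $\Oh(n^{d-1+1/d})=\Oh(n^{k/2-1+2/k})$.
\end{proof}

\section{\ISS{} on AT-free and claw-free graphs}\label{sec:half}
A \emph{special cycle} of a hypergraph is a cyclic sequence $s_1,E_1,\dots,s_\ell,E_\ell$ of distinct vertices and edges such that $\ell\geq3$ and $E_i\cap\{s_1,\dots,s_\ell\}=\{s_i,s_{i+1}\}$ for all $i$ modulo $\ell$.

\begin{proposition}[Berge~\cite{Berge}]\label{prop:berge}
If a hypergraph has no special cycle of odd length, its vertices can be $2$-colored so that no edge of size at least two is monochromatic.
\end{proposition}

\begin{theorem}\label{thm:at}
On AT-free graphs, \ISS{} can be solved with $\Oh(n^3+n^{\lfloor k/2\rfloor})$ queries in time $f(k)\cdot n^{k/2+\Oh(1)}$.
\end{theorem}
\begin{proof}
Order $V$ arbitrarily and let $S$ be a solution of minimum weight. Say that $U\subseteq S-v$ \emph{isolates} $v\in S$ if the component of $G-N[U]$ containing $v$ has no other vertex of $S$.

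Consider the hypergraph on $S$ whose edges are the sets $N[C]\cap S$ with $G[C]$ connected. Any two vertices of an edge $E$ are connected in $G-N[S\setminus E]$. In a special cycle, $s_1,s_2,s_3$ would therefore be an asteroidal triple, with the three connections supplied by $E_1$, by $E_2$, and by $E_3,\dots,E_\ell$. So Proposition~\ref{prop:berge} applies. Let $T$ be the smaller color class. For each component $C$ of $G-N[T]$, the edge $N[C]\cap S$ avoids $T$ and hence has at most one vertex. Thus $T$ isolates every $v\in S\setminus T$.

Let $U\subseteq T$ be a minimal set isolating such a vertex $v$. For $u\in U$, let $C_u$ be the component of $G-N[U-u]$ containing $v$. By minimality, $C_u$ meets $N[u]$, and so it contains $u$. For distinct $u_1,u_2,u_3\in U$, the connected set $C_{u_1}\cup C_{u_2}$ avoids $N[u_3]$, and by symmetry we get an asteroidal triple. Hence $|U|\leq2$.

For each $U\subseteq V$ with $|U|\leq2$, let $K(U)$ be the set given by Lemma~\ref{lem:robust} for $V\setminus N[U]$, with the components of $G-N[U]$ as blocks. This costs $\Oh(n^3)$ queries. If $U$ isolates $v$, then $v\in K(U)$: apply (G) to the union of the components that avoid $S-v$. It remains to try every $T$ of size at most $\lfloor k/2\rfloor$ and query the $\Oh(1)$ stable $k$-subsets of $T\cup\bigcup_{U\subseteq T,\,|U|\leq2}K(U)$.
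\end{proof}

\begin{theorem}\label{thm:claw}
On claw-free graphs, \ISS{} can be solved with $\Oh(n^3+n^{\lfloor k/2\rfloor})$ queries in time $f(k)\cdot n^{k/2+\Oh(1)}$.
\end{theorem}
\begin{proof}
We use claw-freeness in the following form.
\begin{itemize}
\item[(C)] A closed neighborhood $N[v]$ contains at most two vertices of any stable set.
\end{itemize}
We first bound the stability number, adapting the repeated greedy selection of~\cite[Theorem~3]{FGKS}. For $j=1,\dots,2k$, let $I_j$ be a maximal stable independent set of $G-N[I_1\cup\dots\cup I_{j-1}]$. Their union $I^*$ is stable. If a solution $S$ has a vertex $v\notin N[I^*]$, then $v\in\cl(I_j)$ for all $j$. By (C), some $I_j$ avoids $N[S-v]$, so we can exchange $v$ for a vertex of $I_j$. We may therefore restrict $G$ to $N[I^*]$. By (C), a maximum stable set $I$ now has size at most $4k^2$. We find one in polynomial time~\cite{Minty}.

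For $i\in I$, let $C_i=\{v\colon N[v]\cap I=\{i\}\}$. This class is a clique, since $I$ is maximum. Let $\Gamma$ be the graph on $\bigcup_iC_i$ formed by the edges of $G$ between different classes. The next fact appears in work of Nobili and Sassano~\cite{NS}; we include a proof.

\begin{clm}\label{cl:free}
Each component of $\Gamma$ is a clique of $G$ or meets exactly two classes.
\end{clm}
\begin{proof}[Proof of Claim~\ref{cl:free}]
If $uvw$ is a path of $\Gamma$ through three classes and $v\in C_j$, then $u\sim w$, by (C) applied to $u,w,j\in N[v]$. Now let $u,w$ be nonadjacent vertices of one component. They lie in different classes $C_i,C_j$, and a shortest path between them uses only these two classes. So they lie in one component $K$ of $\Gamma[C_i\cup C_j]$. A vertex of a third class with a neighbor in $K$ would be adjacent to all of $K$, forcing $u\sim w$. Hence $K$ is a component of $\Gamma$.
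\end{proof}

Give each vertex $v$ the elements of $N[v]\cap I$ as \emph{labels}. If $v$ lies in a component of $\Gamma$ that is not a clique and meets $C_i$ and $C_j$, give it the extra label $\{i,j\}$. The \emph{blocks} are the components of $\Gamma$ that are cliques of $G$, together with all remaining single vertices. Each vertex has one or two labels, and a vertex with two labels is a block by itself. Moreover:
\begin{itemize}
\item[(a)] A stable set has at most two vertices with any given label.
\item[(b)] Adjacent vertices share a label or a block.
\end{itemize}
Here (a) follows from (C) and the fact that the classes are cliques. For (b), let $u\sim v$ share no label in $I$. By (C), each has only one label in $I$, so $uv$ is an edge of $\Gamma$.

For a solution $S$, let $\Lambda(S)$ be the graph on $S$ that joins vertices sharing a label. By (a), its components are paths and cycles. A vertex on a cycle has two labels, and no other vertex of $S$ has the same two.

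Partition $V$ according to the label sets. If a part $W$ is covered by three cliques of the form $W\setminus N[x]$, $W\setminus N[y]$, $W\setminus N[z]$, split it into at most three cliques. Call the resulting $\Oh(1)$ parts \emph{types}. The type of a vertex $y$ on a cycle of $\Lambda(S)$ is a clique. To see this, let $x,z$ be its neighbors on the cycle and let $W$ be its original part. If $y$ has an extra label, then $W$ lies in some $C_i$. Otherwise $W+x\subseteq N[i]$ and $W+z\subseteq N[j]$ for the labels $i,j$ of $y$. By (C), the three sets above are then cliques covering $W$.

Fix a solution $S_0$ and orient the cycles of $\Lambda(S_0)$. Order $V$ so that each type $Y$ on a cycle is sorted by nondecreasing number of neighbors in the next type on that cycle. The algorithm tries all $\Oh(1)$ possibilities for the types and orientations. Let $S$ have minimum weight among the solutions with the same multiset of types as $S_0$.

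Let $s\in S$ have type $Y$, let $U$ be its set of neighbors in $\Lambda(S)$, and let $D$ be the union of the blocks meeting $S-s$. By (b) and (G), $s\in\gr(Y\setminus(N[U]\cup D))$. Apply Lemma~\ref{lem:robust} to $Y\setminus N[U]$ for all types $Y$ and all $U$ of size at most two. After these $\Oh(n^3)$ queries, each vertex of $S$ is determined up to $\Oh(1)$ choices by its neighbors in $\Lambda(S)$. Guessing every second vertex gives $\Oh(n^{\lfloor\ell/2\rfloor})$ candidates for a path or an even cycle with $\ell$ vertices. We prove the same bound for odd cycles.

Let $x,y,z$ be consecutive on a cycle, with types $X,Y,Z$. For $s=y$, the set $D$ avoids $Y$, so
\begin{equation}\label{eq:local}
y\in\gr(Y\setminus N[x,z]).
\end{equation}
Call a nonadjacent pair $yz\in Y\times Z$ a \emph{diagonal} if there is a nonadjacent \emph{opposite} pair $y'z'\in Y\times Z$ with $y'\sim z$ and $z'\sim y$. We use the same term for other pairs of types on the cycle. The four vertices induce a $4$-cycle, so (C) gives $N[y,z]=N[y',z']$.

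If some $y'\in Y$ earlier than $y$ is adjacent to $z$, then by the choice of the order, some $z'\in Z$ is adjacent to $y$ but not to $y'$. Then $yz$ is a diagonal. Consequently, for every stable triple in $X\times Y\times Z$ satisfying~\eqref{eq:local},
\begin{equation}\label{eq:nondiag}
yz\text{ is a diagonal}\quad\text{or}\quad y\in\gr(Y\setminus N[x]).
\end{equation}

\begin{clm}\label{cl:long}
For an odd cycle of length $\ell\geq5$, we can list $\Oh(n^{(\ell-1)/2})$ candidates using $\Oh(n^2)$ further queries.
\end{clm}
\begin{proof}[Proof of Claim~\ref{cl:long}]
By (b), there are no edges between $X$ and $Z$. Let $\Delta(z)$ be the set of $y_1\in Y$ such that $y_1z$ is a diagonal. Let $y'z'$ be opposite to such a pair $y_1z$. As $y,z\in N[y']$, we have $x\notin N[y',z']=N[y_1,z]$. Thus $\Delta(z)\subseteq Y\setminus N[x,z]$. By~\eqref{eq:local} and~\eqref{eq:nondiag}, the vertex $y$ lies in $\gr(\Delta(z))$ or in $\gr(Y\setminus N[x])$. Computing these bases for all $x$ and $z$ gives $\Oh(n)$ pairs, one of which is an edge of the cycle. The other $\ell-2$ vertices form a path, and we guess its $(\ell-3)/2$ vertices in even positions.
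\end{proof}

\begin{clm}\label{cl:triangle}
For a triangle, we can list $\Oh(n)$ candidates using $\Oh(n^3)$ queries.
\end{clm}
\begin{proof}[Proof of Claim~\ref{cl:triangle}]
List the stable triples in $X\times Y\times Z$ that satisfy~\eqref{eq:local} and its two cyclic rotations. If $yz$ is not a diagonal, then $x$ leaves at most $k$ choices for $y$ by~\eqref{eq:nondiag}, and then at most $k$ choices for $z$. The case where $zx$ is not a diagonal is symmetric. So it suffices to show that a fixed $z$ lies in $\Oh(1)$ listed triples in which both $xz$ and $yz$ are diagonals.

Each $x$ occurs in at most $k$ of these. Consider such triples $(x_i,y_i,z)$ with $x_1,x_2,\dots$ strictly increasing. There are no $k+1$ indices among which $x_i\not\sim y_j$ for all $i<j$. Otherwise, $x_j\in\gr(X\setminus N[y_j,z])$ would make these $k+1$ vertices $x_j$ independent. By Ramsey's theorem, it remains to exclude three indices, say $1,2,3$, with $x_1\sim y_2$, $x_1\sim y_3$, and $x_2\sim y_3$.

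Let $y'z'$ be opposite to $y_2z$, and let $x''z''$ be opposite to $x_2z$. Then $\{x_2,y',z'\}$ and $\{x'',y_2,z''\}$ are stable. Four applications of (C) give
\[
\begin{aligned}
y_1,z\in N[y']&\ \Rightarrow\ x_1\not\sim y', &\qquad x_2,z'\in N[z'']&\ \Rightarrow\ y'\not\sim z'',\\
x'',y_2\in N[x_1]&\ \Rightarrow\ x_1\not\sim z'', & x_3,z\in N[x'']&\ \Rightarrow\ y_3\not\sim x''.
\end{aligned}
\]
Since $y_3\in N[x_2,z]=N[x'',z'']$, we get $y_3\sim z''$. Now $N[y_3]$ contains the stable set $\{x_1,y',z''\}$, contradicting (C).
\end{proof}

Combining the candidates of all components of $\Lambda(S)$ gives $\Oh(n^{\lfloor k/2\rfloor})$ sets, one of which is $S$. We query those that are stable and have size $k$.
\end{proof}

\section{\ISS{} on chordal graphs}\label{sec:chordal}
On chordal graphs, the problem is fixed-parameter tractable if a linear representation of the matroid is given~\cite[Theorem~6]{FGKS}. The following algorithm needs only an oracle.

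\begin{theorem}\label{thm:chordal}
On chordal graphs, \ISS{} can be solved with $\Oh(n^2+n^{\lfloor k/3\rfloor})$ queries in time $f(k)\cdot n^{k/3+\Oh(1)}$.
\end{theorem}
\begin{proof}
Put $p=\lfloor k/3\rfloor$ and take a perfect elimination ordering. Let $\pi(v)$ be the first later neighbor of $v$, or a new root $\rho$ if there is none. This defines the \emph{elimination tree}. Attach a dummy leaf to each of its nodes; the word \emph{vertex} excludes $\rho$ and the dummies. Write $u\prec v$ if $u$ is a proper descendant of $v$. Nodes $u,v$ are \emph{comparable} if $u\preceq v$ or $v\preceq u$.

Every later neighbor of $v$ other than $\pi(v)$ is a later neighbor of $\pi(v)$. So adjacent vertices are comparable, and $u\prec v\prec w$ with $u\sim w$ implies $v\sim w$. Let $R(w)$ be the set of vertices $v\prec w$ not adjacent to $w$, with $R(\rho)=V$. For a set $Q$ of nodes, let $W(Q)$ be the set of vertices comparable with no node of $Q$. Both kinds of sets are closed under taking descendants in $V$.

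Call a vertex \emph{essential} if it is not spanned by its proper descendants. A set closed under descendants is spanned by its essential vertices. A chain of essential vertices is independent, so it has size at most $k$. We find the essential vertices with $\Oh(n^2)$ queries.

\begin{clm}\label{cl:B}
For each $w\in V+\rho$, we can compute with $\Oh(n)$ queries a set $B(w)\subseteq R(w)$ of size $\Oh(1)$ such that $B(w)\cap W(Q)$ spans $R(w)\cap W(Q)$ whenever $|Q|\leq k$.
\end{clm}
\begin{proof}[Proof of Claim~\ref{cl:B}]
Insert the essential vertices of $R(w)$ into a set $B$ one at a time. After each insertion, inspect $B$ and remove vertices for as long as this changes none of the flats $\cl(B\cap W(Q))$ with $|Q|\leq k$. Only the traces of the nodes on $B$ matter here, so we need not enumerate all sets $Q$. It suffices to bound $|B|$ when no removal is possible. Then each $b\in B$ has a set $Q_b$ of at most $k$ nodes with
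\[
b\in W(Q_b)\quad\text{and}\quad b\notin\cl\big((B-b)\cap W(Q_b)\big).
\]
Chains in $B$ have size at most $k$, so we need only bound its antichains.

An antichain of size at least $m!$ contains a sequence $b_1,\dots,b_m$ in which, for $h<i<j$, every common ancestor of $b_h$ and $b_i$ is an ancestor of $b_j$. Indeed, consider the subtrees at the children of its lowest common ancestor. If the antichain meets $m$ of them, take one vertex from each. Otherwise, one subtree holds at least $(m-1)!$ of its vertices; take $b_1$ outside that subtree and continue inside it by induction.

A node comparable with two vertices of an antichain is their common ancestor. So each node of $Q_{b_j}$ is comparable with at most one $b_i$ with $i<j$, and at most $k$ of these $b_i$ lie outside $W(Q_{b_j})$. Repeatedly select the last remaining $b_j$ and discard these at most $k$ vertices. We select at least $m/(k+1)$ vertices, none of which is spanned by the selected vertices of smaller index. Hence $m\leq k(k+1)$.
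\end{proof}

For $S\subseteq V$, make $S+\rho$ a tree by joining each vertex to its nearest proper ancestor in $S+\rho$. From now on, \emph{parent}, \emph{child}, and \emph{leaf} refer to this tree, and the other vertices of $S$ are \emph{inner}. The set $S$ is stable exactly when the children of each $w\in S$ lie in $R(w)$. Choose a solution $S$ with the fewest comparable pairs. Subject to this, maximize the total depth of its inner vertices in the elimination tree.

Let $a$ be a leaf with parent $w$, and let $Q$ consist of the other children of $w$. By Claim~\ref{cl:B}, we can exchange $a$ for a vertex of $B(w)\cap W(Q)$. The new vertex is again a leaf with parent $w$, and nothing else changes. Treating the leaves in turn, we may assume that all leaf children of each $w$ lie in $B(w)$.

\begin{clm}\label{cl:path}
If $u$ is an inner child of $w$, then $b\preceq u$ for some $b\in B(w)$.
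\end{clm}
\begin{proof}[Proof of Claim~\ref{cl:path}]
Let $Q$ consist of the other children of $w$ and the dummy at $\pi(u)$. Exchange $u$ for some $b\in B(w)\cap W(Q)$. The dummy excludes $u\prec b$. If $b$ and $u$ were incomparable, then $b$ would be a leaf child of $w$ in $S-u+b$, and this solution would have fewer comparable pairs.
\end{proof}

A \emph{piece} is a pair $(c,A)$ with $c\in V$, $A\subseteq B(c)$, and $|A|\leq1$. Its \emph{head} is $c$. Each vertex is the head of $\Oh(1)$ pieces. The piece \emph{fits} a set $U$ if $U\subseteq R(c)\cap W(A)$. If an inner vertex $c$ of $S$ has at most one leaf child, then \emph{the piece of $c$} is $(c,A)$, where $A$ is its set of leaf children.

\begin{clm}\label{cl:sieve}
Let $\cP$ be a family of pieces whose heads form a chain. With $\Oh(|\cP|)$ queries, we can compute $\sv(\cP)\subseteq\cP$ of size $\Oh(1)$ with the following property. If $\cP$ contains the piece of an inner vertex $c$, and all members of $\cP$ fit the set $U$ of inner children of $c$, then $\sv(\cP)$ contains the piece of $c$.
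\end{clm}
\begin{proof}[Proof of Claim~\ref{cl:sieve}]
Among the pieces $(c,\emptyset)$, keep those whose heads form the greedy base in bottom-up order. Then process the pieces $(c,\{a\})$ from the bottom up. Keep such a piece if the previously kept pieces $(c',\{a'\})$ with $c'\prec c$ can be colored with three colors so that
\begin{itemize}
\item $c$ is not spanned by the heads $c'$ of color~1, and
\item $a$ is spanned neither by the vertices $a'$ of color~2 nor by those of color~3.
\end{itemize}
These colorings assign a color to each pair of such kept pieces with distinct heads. A monochromatic set of $k+1$ pieces would give $k+1$ independent vertices. By Ramsey's theorem, we keep $\Oh(1)$ pieces, so each decision takes $\Oh(1)$ queries.

Let $(c,A)\in\cP$ be the piece of $c$, as in the statement. Suppose that $c'\prec c$, $|A'|=|A|$, $U\cup A'\subseteq R(c')$, and $A'\subseteq W(U)$. Replacing $A+c$ by $A'+c'$ in $S$ gives a stable set with the same tree shape and a deeper inner vertex. By the choice of $S$, such a \emph{lowering} cannot be independent. If $A=\emptyset$, it follows that $c$ is not spanned by lower heads, so its piece is kept.

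Now let $A=\{a\}$. We show that each $(c',\{a'\})\in\cP$ with $c'\prec c$ satisfies one of
\[
(1)\ c'\in\cl(S-c),\qquad(2)\ a'\in\cl(S-c-a),\qquad(3)\ a'\prec a.
\]
Since $a\in B(c)$ is essential, this gives the required coloring. Suppose that all three conditions fail. If $a\preceq a'$, then $a\in R(c')$ and $S-c+c'$ is an independent lowering. So $a$ and $a'$ are incomparable. If $a'\notin\cl(S-c)$, then $S-c+a'$ is a solution with fewer comparable pairs, because in it $a'$ is comparable only with the former proper ancestors of $c$. So $a'\in\cl(S-c)$, and $S-c-a+a'$ is a base of $\cl(S-c)$. Adding $c'$ to it gives an independent lowering, a contradiction.
\end{proof}

Call an inner vertex a \emph{twig} if it has exactly one proper descendant in $S$. Call it \emph{heavy} if it has a twig child or at least two leaf children, and \emph{light} if it is neither a twig nor heavy. Assign to each heavy vertex a triple consisting of itself and either two leaf children, or a twig child and its leaf. These triples are disjoint, so there are at most $p$ heavy vertices. We show that they determine $S$ up to $\Oh(1)$ choices.

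\emph{Twigs.} For each vertex $b$, compute $\sv(\cP_b)$, where $\cP_b$ consists of the pieces with head $c\succeq b$. This costs $\Oh(n^2)$ queries. Every piece fits $\emptyset$. So by Claims~\ref{cl:path} and~\ref{cl:sieve}, the piece of a twig with parent $w$ lies in $\sv(\cP_b)$ for some $b\in B(w)$.

\emph{Light vertices.} A light vertex has at most one leaf child and at least one inner child. None of its children is a twig, so it has at most $p$ inner children. For a piece $(c,A)$ and $b\in B(c)$, call the highest $t\succeq b$ such that the piece fits $\{t\}$, if there is one, an \emph{entry point} of the piece. For each $U'\subseteq V$ with $|U'|<p$, put $\cL(U',\rho)=\emptyset$ and compute, for all vertices $u$ from the top down,
\[
\cL(U',u)=\sv\big(\cL(U',\pi(u))\cup\{\text{pieces that fit $U'$ and have entry point $u$}\}\big).
\]
A piece that fits $\{t\}$ also fits $\{u\}$ for every vertex $u\preceq t$. Hence all pieces passed to $\sv$ here fit $U'+u$, and in particular their heads form a chain. There are $\Oh(n)$ pieces with $\Oh(1)$ entry points each. So each $U'$ costs $\Oh(n)$ queries, and the whole table costs $\Oh(n^p)$.

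Let $c$ be light with inner children $U'+u$, where $u\notin U'$. By Claim~\ref{cl:path}, its piece has an entry point $t\succeq u$. At every vertex on the path from $t$ down to $u$, all pieces passed to $\sv$ fit $U'+u$. By Claim~\ref{cl:sieve}, the piece of $c$ survives each step and lies in $\cL(U',u)$.

The algorithm guesses the shape of the tree $S+\rho$ and the heavy vertices, in $\Oh(n^p)$ ways. The inner children of a light vertex are heavy or light, so the light vertices can be chosen from the table, bottom-up. The parent of a twig is heavy or is $\rho$, so the twigs can be chosen next. Finally, the leaves are chosen from the sets $B(w)$. Each of these choices has $\Oh(1)$ options. We obtain $\Oh(n^p)$ sets, one of which is $S$, and query those that are stable and have size $k$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
For every $k\geq6$, we have determined the query complexity of \ISS{} up to a factor depending on $k$ on bipartite, chordal, claw-free, and AT-free graphs, and up to a factor $n^{o(1)}$ on general graphs. Two gaps remain.

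First, we do not determine the factor $n^{o(1)}$. By Claim~\ref{cl:hide}, any upper bound for $k=3$ also bounds the number of triangles in a graph in which no edge lies in two triangles. Matching our lower bound would therefore show that the Ruzsa--Szemer\'edi construction is essentially optimal.

Second, our bounds for chordal, claw-free, and AT-free graphs leave $k\in\{3,4,5\}$ open. For chordal graphs, the formula of Theorem~\ref{thm:main} fails at $k=4$ and $k=5$. Indeed, making $A_1$ a clique in the bipartite construction for $k=4$ gives a chordal graph that requires $\Omega(n^{3/2})$ queries, and adding an isolated coloop extends this to $k=5$. It would also be interesting to find the exponent for perfect graphs, which lies between $k/2-1$ and $k-1$.

\end{document}
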